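\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\LieA}{\operatorname{Lie}_{\rm alg}}
\newcommand{\VFA}{\operatorname{VF}_{\rm alg}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ggoth}{\mathfrak{g}}

\begin{document}

\title[The density property of linear algebraic groups]
{A short proof of the density property of linear algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

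The work of Anders\'en and Lempert (\cite{A}, \cite{AL}), continued by
Forstneri\v c and Rosay \cite{FR}, showed how to approximate local
holomorphic flows in $\C^n$, $n\ge 2$, by automorphisms. What makes this
possible is a large supply of completely integrable vector fields, that
is, of fields whose flows exist for all complex times. Varolin \cite{V2}
turned this into a condition on arbitrary complex manifolds, the density
property. We deal with its stronger, algebraic form.

\begin{definition}
For an affine algebraic manifold $X$ over $\C$ denote by $\VFA(X)$ the Lie
algebra of its algebraic vector fields, and by $\LieA(X)$ the subalgebra
generated by the completely integrable ones. One says that $X$ has the
algebraic density property when $\LieA(X)=\VFA(X)$.
\end{definition}

T\'oth and Varolin \cite{TV} obtained the density property for semi-simple
groups by means of representation theory. The main theorem of Kaliman and
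Kutzschebauch \cite[Theorem 3]{KK1} states that \emph{a linear algebraic
group has the algebraic density property provided that its identity
component is neither a torus nor $\C_+$}. Their proof is based on compatible
pairs of vector fields. For such a pair the products of elements of the two
kernels must span a space that contains a nonzero ideal, and most of the
work goes into checking this. The condition is restated in terms of
categorical quotients, carried through finite and \'etale morphisms, and
reduced by the Levi decomposition to the cases of direct products and of
$SL_2(\C)$. The extensions to homogeneous spaces (\cite{DDK}, \cite{KK3})
build on this technique. More recently compatible pairs were generalized to
tuples \cite{AFHKS}, and for $SL_2$-actions compatibility was characterized
algebraically in \cite{ADFHK}, where the ideal arises as the conductor of
an integral birational extension. For connected semi-simple groups Jiang
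and Chen \cite{JC} showed that three completely integrable fields already
generate $\VFA$.

In this paper we prove the theorem of Kaliman and Kutzschebauch in full
(Theorem \ref{groups}) without any compatibility condition. We let a
$\C^*$-subgroup act on the group from one side and a $\C_+$-subgroup from
the other. The two resulting fields $\xi$ and $\eta$ commute, but they need
not be compatible (Example \ref{sl2}). The point is that one can work with
one $\C^*$-weight at a time. A bracket identity puts into $\LieA$ a field
$u\xi$ with $u\ne 0$ of the given weight, together with its multiples by
functions of weight zero. Since the translates of $u$ have no common zero,
the Nullstellensatz gives all coefficients of this weight. One more bracket
gives all multiples of $\eta$. This is done in section 2, and section 3
contains the application to groups. No quotients, coverings, coherent
sheaves, Levi decomposition or $SL_2$-subgroups are needed. Besides the
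Nullstellensatz we quote only the three textbook facts at the beginning of
section 3.

Several ingredients are borrowed. The identity in Lemma \ref{bracket}(2),
its application to $\C^n$, and the idea of spreading elements of $\LieA$ by
a transitive group of automorphisms come from \cite{KK1}. Lemma
\ref{bracket}(1) is Varolin's construction of shears and overshears
\cite{V1}. We include their proofs. Weight vectors and the action of the
group on $\LieA$ were used in \cite{TV}, left and right multiplications
were combined in \cite[Section 7]{KK2}, and the field of a $\C^*$-action
(the Euler field) appears in the study of the density property for vector
bundles in \cite{UW}.

\section{New approach via two commuting vector fields.}

\begin{notation}
Throughout this section $X$ is a connected affine algebraic manifold, so
that its algebra $A=\C[X]$ of regular functions is a domain. Vector fields
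are algebraic and are treated as derivations of $A$. An algebraic
automorphism of $X$ takes completely integrable fields to completely
integrable ones, and hence it preserves $\LieA(X)$.
\end{notation}

Our first ingredient is a known source of elements of $\LieA(X)$.

\begin{lemma}\label{bracket}
Let $\xi$ and $\eta$ be completely integrable fields on $X$.

{\rm (1)} If $f\in A$ and $\eta^2(f)=0$, then $f\eta$ is completely
integrable.

{\rm (2)} If $a\in\Ker\xi$ and $\eta^2(a)=0$, then
$\eta(a)fh\,\xi\in\LieA(X)$ for all $f\in\Ker\eta$ and $h\in\Ker\xi$.
\end{lemma}

\begin{proof}
(1) Along an integral curve $\gamma:\C\to X$ of $\eta$ we have
$f(\gamma(s))=c_0+c_1s$ with constant $c_0,c_1$. The linear equation
$s'=c_0+c_1s$, $s(0)=0$, has an entire solution $s(t)$, and
$t\mapsto\gamma(s(t))$ is the integral curve of $f\eta$ through
$\gamma(0)$.

(2) For any fields $U,V$ one has $[U,aV]-[aU,V]=U(a)V+V(a)U$. Hence
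$$[f\eta,ah\xi]-[af\eta,h\xi]=\eta(a)fh\,\xi ,$$
and the four fields on the left are completely integrable by (1).
\end{proof}

\begin{corollary}\label{AL} {\rm (Anders\'en--Lempert)}
If $n\ge 2$, then $\LieA(\C^n)=\VFA(\C^n)$.
\end{corollary}

\begin{proof}
Given $i$, choose $j\ne i$ and take $\xi=\partial/\partial x_i$,
$\eta=\partial/\partial x_j$, $a=x_j$. Every monomial can be written as
$fh$ where $f$ is a power of $x_i$ and $h$ does not involve $x_i$. By Lemma
\ref{bracket}(2), $fh\,\partial/\partial x_i\in\LieA(\C^n)$.
\end{proof}

\begin{definition}
A field $\eta$ is locally nilpotent if each element of $A$ is killed by a
power of $\eta$. The velocity field of an algebraic $\C_+$-action has this
property, and every locally nilpotent field is completely integrable, with
flow $\exp(t\eta)$. A field $\xi$ is semi-simple if it is the velocity
field of an algebraic $\C^*$-action. In this case $A$ is graded by weights:
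$$A=\bigoplus_{n\in\Z}A_n,\qquad A_n=\{f\in A\mid \xi(f)=nf\}.$$

We call a field $\nu$ \emph{uniform} if the group $\Aut_\nu X$ of algebraic
automorphisms preserving $\nu$ acts transitively on $X$. The functions
$u\circ\alpha$ with $\alpha\in\Aut_\nu X$ will be called the
\emph{$\nu$-translates} of $u\in A$.
\end{definition}

The second ingredient is a partition of unity by translates.

\begin{lemma}\label{unity}
Let $\nu$ be a uniform field and $u\in A\setminus\{0\}$. Then there are
finitely many $\nu$-translates $u_i$ of $u$ and functions $v_i\in A$ such
that $\sum u_iv_i=1$. If $\nu$ is semi-simple and $u\in A_n$, then one can
take $v_i\in A_{-n}$. In particular, $A_{-n}\ne 0$ in this case.
\end{lemma}

\begin{proof}
By transitivity the $\nu$-translates of $u$ have no common zero, so they
generate the unit ideal by the Nullstellensatz. In the semi-simple case
$\Aut_\nu X$ preserves $A_n$. Thus $u_i\in A_n$, and the equality survives
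when each $v_i$ is replaced by its component of weight $-n$.
\end{proof}

\begin{theorem}\label{criterion}
Let $\xi$ and $\eta$ be nonzero commuting uniform vector fields on $X$,
where $\xi$ is semi-simple and $\eta$ is locally nilpotent. Then $\LieA(X)$
contains both $A\xi$ and $A\eta$.
\end{theorem}

\begin{proof}
Grade $A$ by the weights of $\xi$. As $[\xi,\eta]=0$, the derivation $\eta$
preserves each $A_n$. Being locally nilpotent, it has a nonzero kernel on
each nonzero $A_n$.

\smallskip
\emph{Step 1: there is $a\in A_0$ with $\eta(a)\ne0$ and $\eta^2(a)=0$.}
Since $\eta\ne0$, some $A_m$ contains a function $y$ with $\eta(y)\ne0$. By
Lemma \ref{unity} there is a nonzero $z\in A_{-m}$. Let $p\ge1$ and
$q\ge0$ be the largest integers for which $\eta^p(y)\ne0$ and
$\eta^q(z)\ne0$, and set $a=\eta^{p+q-1}(yz)\in A_0$. By the Leibniz rule
$\eta(a)=\binom{p+q}{p}\eta^p(y)\eta^q(z)$, which is a nonzero element of
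$\Ker\eta$.

\smallskip
\emph{Step 2: $A\xi\subset\LieA(X)$.}
Fix $n$ with $A_n\ne0$ and a nonzero $f\in A_n\cap\Ker\eta$. Then
$u=\eta(a)f$ is a nonzero element of $A_n$, and Lemma \ref{bracket}(2) says
that $uA_0\,\xi\subset\LieA(X)$. The group $\Aut_\xi X$ preserves $\xi$,
$A_0$ and $\LieA(X)$, so this inclusion holds for every $\xi$-translate of
$u$ as well. By Lemma \ref{unity} we have $\sum u_iv_i=1$ with
$\xi$-translates $u_i$ of $u$ and $v_i\in A_{-n}$. For any $w\in A_n$ the
functions $v_iw$ lie in $A_0$, whence
$$w\xi=\sum u_i\,(v_iw)\,\xi\in\LieA(X).$$
It remains to sum over $n$.

\smallskip
\emph{Step 3: $A\eta\subset\LieA(X)$.}
Since $\xi\ne0$, there are $n\ne0$ and a nonzero $f\in A_n\cap\Ker\eta$.
The field $f\eta$ is completely integrable, so by Step 2
$$n\,fw\,\eta=[w\xi,f\eta]+f\eta(w)\,\xi\in\LieA(X)
\qquad\text{for all } w\in A.$$
Thus $fA\,\eta\subset\LieA(X)$, and the same is then true for every
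$\eta$-translate of $f$. These translates generate the unit ideal by Lemma
\ref{unity}, and therefore $A\eta\subset\LieA(X)$.
\end{proof}

The next example, which is not used later, shows that the pairs in Theorem
\ref{criterion} need not be compatible in the sense of \cite{KK1}.

\begin{example}\label{sl2}
Let $X=SL_2(\C)$ with matrix entries $c_{ij}$. Let $\xi$ come from right
multiplication by ${\rm diag}(t,t^{-1})$, and $\eta$ from left
multiplication by the upper triangular unipotent matrices. These fields
commute, $\xi$ is left-invariant and $\eta$ is right-invariant, so Theorem
\ref{criterion} applies. Here $c_{i1}\in A_1$, $c_{i2}\in A_{-1}$ and
$\Ker\eta=\C[c_{21},c_{22}]$. Hence the span $S$ of $\Ker\eta\cdot\Ker\xi$
is graded, and $S\cap A_n=c_{21}^nA_0$ for $n\ge0$. Suppose that
$gA\subset S$, and choose $m\ge0$ so that all weights occurring in $g$ are
at least $-m$. Then $gc_{11}^{m+N}$ is divisible by $c_{21}^N$ for every
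$N\ge0$. Thus $g$ vanishes to infinite order at the identity matrix, i.e.
$g=0$. So $S$ contains no nonzero ideal.
\end{example}

\section{Density of linear algebraic groups.}

We recall three standard facts about a connected complex linear algebraic
group $G$ with Lie algebra $\ggoth$ (e.g., see \cite{Bo}).

\smallskip
(a) If $G$ is commutative, then $G\simeq(\C^*)^k\times\C_+^l$ for some
$k,l\ge0$.

(b) If $G$ has no closed subgroup isomorphic to $\C_+$, then $G$ is a torus.

(c) If $G$ has no closed subgroup isomorphic to $\C^*$, then $G$ is
unipotent, and so $\exp:\ggoth\to G$ is an isomorphism of algebraic
varieties.

\begin{theorem}\label{groups}
If the identity component of a complex linear algebraic group $G$ is
neither a torus nor $\C_+$, then $\LieA(G)=\VFA(G)$.
\end{theorem}

\begin{proof}
Each component of $G$ is a translate of the identity component, and a
completely integrable field on one component remains so when extended by
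zero to the others. Hence we may assume $G$ connected. If $G$ has no
$\C^*$-subgroup, then by (c) it is isomorphic to $\C^n$ as a variety. Our
hypothesis gives $n\ge2$, and Corollary \ref{AL} applies. In view of (b)
we are left with the case when $G$ has both a $\C^*$-subgroup and a
$\C_+$-subgroup.

Let $H\subset G$ be any closed subgroup of one of these two types, and let
$H'$ be a closed subgroup of the other type. Denote by $\nu_H$ the velocity
field of right multiplication by $H$, and by $\mu$ that of left
multiplication by $H'$. These fields are nonzero, one of them is
semi-simple and the other is locally nilpotent. Because left and right
multiplications commute, $[\nu_H,\mu]=0$, the field $\nu_H$ is preserved by
all left translations, and $\mu$ is preserved by all right translations.
In particular both are uniform, and Theorem \ref{criterion} gives
$$\C[G]\,\nu_H\subset\LieA(G).$$

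Every $v\in\ggoth$ is tangent to a connected commutative algebraic
subgroup, namely the Zariski closure of $\exp(\C v)$. By (a) we can
therefore choose subgroups $H_1,\dots,H_d$ as above whose tangent vectors
form a basis of $\ggoth$. The left-invariant fields
$\nu_{H_1},\dots,\nu_{H_d}$ trivialize the tangent bundle of $G$, and so
$$\VFA(G)=\sum_{j=1}^d\C[G]\,\nu_{H_j}\subset\LieA(G),$$
as required.
\end{proof}

\begin{remark}
The proof also bounds the length of the brackets that are needed. For $G$
as in Theorem \ref{groups}, every algebraic vector field is a finite sum of
fields $[\nu_1,\nu_2]$ and $[[\nu_1,\nu_2],\nu_3]$ with completely
integrable algebraic $\nu_i$.
\end{remark}

\end{document}
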